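# A short proof of the dimension formula for harmonic measures on hyperbolic spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tanaka proved that the harmonic measure of a random walk with finite first moment on a group acting on a Gromov hyperbolic space is exact dimensional, of dimension entropy over drift. The action is assumed either to have at most exponential growth or to be acylindrical. We give a short proof. Two union bounds show that the harmonic measure of the shadow of the walk's position is comparable to the probability of that position. No conditional measures, martingales, density theorems or ergodicity of the boundary action are needed. In the exponential growth case, the proof also removes the assumption that the semigroup generated by the walk is a group, which answers a question of Tanaka.

## 1. Introduction

### Setting

Let $(X,d)$ be a metric space with base point $o$. Put
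$$|x|=d(o,x),\qquad (x|y)_z=\tfrac12\big(d(z,x)+d(z,y)-d(x,y)\big),\qquad (x|y)=(x|y)_o .$$
The space is *hyperbolic* if there is $\delta\ge0$ such that $(a|c)_z\ge\min\{(a|b)_z,(b|c)_z\}-\delta$ for all $a,b,c,z\in X$.

Let $\partial X$ be the Gromov boundary. Extend the product to $X\cup\partial X$ by $(a|b)=\sup\liminf_{i,j}(a_i|b_j)$. The supremum is over sequences representing $a$ and $b$, and a point of $X$ is represented by the constant sequence. After tripling $\delta$, we have the standard inequality
$$(a|c)\ge\min\{(a|b),(b|c)\}-\delta\qquad(a,b,c\in X\cup\partial X).\tag{1}$$
As in [T1], balls $B(\xi,r)$ and Hausdorff dimension in $\partial X$ refer to the quasi-metric $e^{-(\xi|\eta)}$. A small power of it is comparable to a metric. See [V, §5] for this background.

Let a countable group $\Gamma$ act on $X$ by isometries. We write $|g|$ for $|go|$, and $g$ for $go$ inside Gromov products. Let $\mu$ be a probability measure on $\Gamma$ with finite first moment, $\sum_g\mu(g)|g|<\infty$. Let $w_n=x_1\cdots x_n$, where the $x_i$ are independent with law $\mu$, and let $\mu_n$ be the law of $w_n$. The *drift* and the *entropy* are
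$$l=\lim_n \frac{\mathbb E|w_n|}{n},\qquad h=\lim_n\frac{H(\mu_n)}{n},$$
where $H$ is Shannon entropy. If $l>0$, then $w_no$ converges almost surely to a point $\xi\in\partial X$ (Lemma 3). The law $\nu$ of $\xi$ is the *harmonic measure*. Its dimension $\dim\nu$ is the least Hausdorff dimension of a set of full measure.

### Results

**Theorem 1.** *Let $X$ be hyperbolic, and suppose that for some constant $C$,*
$$\#\{g\in\Gamma:|g|\le r\}\le Ce^{Cr}\qquad(r\ge0).\tag{2}$$
*If $\mu$ has finite first moment and $l>0$, then*
$$\lim_{r\to0}\frac{\log\nu(B(\xi,r))}{\log r}=\frac hl\qquad\text{for $\nu$-almost every }\xi.\tag{3}$$
*In particular, $\dim\nu=h/l$.*

The action is *acylindrical* if for every $K\ge0$ there are $R,N>0$ such that, whenever $d(p,q)\ge R$, at most $N$ elements of $\Gamma$ move both $p$ and $q$ by at most $K$.

**Theorem 2.** *The same conclusions hold if (2) is replaced by the assumptions that $X$ is geodesic, the action is acylindrical, and $H(\mu)<\infty$.*

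These statements contain Tanaka's main theorem [T1, Theorem 1.1] and its two companions [T1, Theorems 1.2 and 1.3], including the assertion $\dim\nu>0$. This is because his hypotheses imply $l>0$ and $h>0$, by the following classical results.

* Suppose $X$ is proper and geodesic, (2) holds, $\mu$ has finite first moment, and the group generated by $\operatorname{supp}\mu$ is non-elementary. Then $l>0$ and $h>0$ [K2, §7].
* Suppose $X$ is separable and geodesic, $\mu$ has finite first moment, and the semigroup generated by $\operatorname{supp}\mu$ is a non-elementary group acting acylindrically. Then $l>0$ and $\nu$ is non-atomic [MT, Theorems 1.1 and 1.2]. So the Poisson boundary is non-trivial, which gives $h>0$ when $H(\mu)<\infty$ [KV, Theorem 1.1].

These two facts are also background in [T1]. They play no further role here.

### Previous work

Formula (3) is due to Kaimanovich [K1] and Ledrappier [L] for trees and free groups. For hyperbolic spaces, Le Prince proved the upper bound in (3) [LP1] and computed the box dimension of $\nu$ [LP2]. Blachère, Haïssinsky and Mathieu [BHM] proved (3) for a class of symmetric walks on hyperbolic groups that includes the finitely supported ones.

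The result under a first moment condition is Tanaka's [T1]. His proof has three parts.

1. The upper bound follows Le Prince. It uses martingale convergence for the probability of a good event conditioned on $w_n$.
2. For the lower bound, he selects geodesic rays measurably and disintegrates the path measure over the boundary. This produces a large set $F_\varepsilon$ and an estimate for $\nu(F_\varepsilon\cap B(\xi,r))$.
3. He then removes $F_\varepsilon$. One way uses quasi-invariance and ergodicity of $\nu$, and needs the semigroup generated by $\operatorname{supp}\mu$ to be a group. The other uses the Bonk–Schramm and Assouad theorems and a density theorem, and needs $X$ to have bounded growth at some scale.

His acylindrical case also uses bilateral walks and the bounded geometry elements of [MT].

The later treatments I know of for general hyperbolic and relatively hyperbolic groups follow this scheme [DY, T2, S]. There are also dimension formulas in terms of Furstenberg entropy for smooth actions on manifolds [HS, M, BR]. These do not cover general Gromov boundaries.

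### What is new

The main contribution is the proof. A single elementary comparison, Lemma 4, replaces all three parts above. It bounds the whole measure of a shadow, so no set $F_\varepsilon$ is introduced and none has to be removed.

As a result, Theorem 1 needs neither of the extra hypotheses in part 3. This answers the question in [T1, Remark 3.4]. Nor does Theorem 1 need $X$ to be proper or geodesic.

The ingredients have precedents. The idea that $\xi$ determines $w_n$ up to subexponentially many choices underlies Kaimanovich's ray criterion [K2] and is also used in [T1]. Lemma 4(b) is the familiar bound on likelihood ratios, as in Algoet and Cover's proof of the Shannon–McMillan–Breiman theorem [AC, Lemma 1]. Lemma 3 is known [K2, §7], and Lemma 5 is a variant of [MT, Proposition 6.2]. All three lemmas are proved below.

## 2. Standard preliminaries

Condition (2) implies $H(\mu)<\infty$, since Jensen's inequality gives
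$$H(\mu)\le (C+1)\sum_g\mu(g)|g|+\log\sum_g e^{-(C+1)|g|}<\infty .$$
So in both theorems, almost surely,
$$\frac{|w_n|}{n}\to l,\qquad \frac{d(w_no,w_{n+1}o)}{n}\to0,\qquad -\frac{\log\mu_n(w_n)}{n}\to h.\tag{4}$$
The first and third limits are the classical consequences of Kingman's subadditive ergodic theorem ([D], [KV, Theorem 2.1]). The second follows from Borel–Cantelli, because $\sum_n\mathbb P(|x_n|>\varepsilon n)<\infty$ for every $\varepsilon>0$.

**Lemma 3.** *If $l>0$ and the first two limits in (4) hold, then $w_no$ converges to a point $\xi\in\partial X$, and $(w_n|\xi)/n\to l$.*

*Proof.* Fix $0<\lambda<l$ and an integer $k\ge1$ with $k\lambda\ge\delta$. Since $(w_n|w_m)\ge|w_n|-d(w_no,w_mo)$, there is $n_0$ such that $(w_n|w_m)\ge\lambda n$ whenever $n_0\le n\le m\le n+k$.

By induction on $m-n$, we get $(w_n|w_m)\ge\lambda n-\delta$ for all $m\ge n\ge n_0$. Indeed, for $m>n+k$, applying (1) with middle point $w_{n+k}$ gives
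$$(w_n|w_m)\ge\min\{\lambda n,\ \lambda(n+k)-\delta\}-\delta=\lambda n-\delta .$$
Thus $w_no$ converges to some $\xi\in\partial X$, and $\lambda n-\delta\le(w_n|\xi)\le|w_n|$ for $n\ge n_0$. Let $\lambda\to l$. ∎

We also use three routine remarks.

* The lower and upper limits of $\log\nu(B(\xi,r))/\log r$ can be computed along any geometric progression $r_n\to0$, by monotonicity of $\nu(B(\xi,r))$ in $r$.
* The sets $\{\eta\in\partial X:(x|\eta)\ge t\}$, for $x\in X$, are closed. We estimate balls only by inclusions with such sets, so measurability of quasi-metric balls is not an issue.
* Formula (3) implies $\dim\nu=h/l$, as in [Y]. Indeed, for $s<h/l<s'$, almost every point lies in one of the sets $E_m=\{\eta: r^{s'}\le\nu(B(\eta,r))\le r^{s}\text{ for all }r<1/m\}$. An $r$-separated subset of $E_m$ has $O(r^{-s'})$ points, so $\dim E_m\le s'$. By the mass distribution principle, every subset of $E_m$ of positive outer measure has dimension at least $s$.

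It remains to prove (3).

## 3. Proof of Theorem 1

A family of sets $(S(g))_{g\in\Gamma}$ has *multiplicity at most $M$* if every point lies in $S(g)$ for at most $M$ values of $g$.

**Lemma 4.** *Let $w$ be a random element of $\Gamma$ with law $p$. Let $(S(g))_{g\in\Gamma}$ be measurable subsets of a probability space $(Z,\nu)$, and let $a,M>0$.*

*(a) If $\xi$ is a random point with law $\nu$, coupled with $w$ in any way, then*
$$\mathbb P\big(\xi\in S(w)\ \text{ and }\ \nu(S(w))<p(w)/a\big)\le 1/a .$$

*(b) If the family has multiplicity at most $M$, then*
$$\mathbb P\big(\nu(S(w))>aM\,p(w)\big)\le 1/a .$$

*Proof.* (a) On this event, $\xi$ lies in some $S(g)$ with $\nu(S(g))<p(g)/a$. The union of these sets has measure at most $\sum_g p(g)/a=1/a$.

(b) The probability is the sum of $p(g)$ over those $g$ with $p(g)<\nu(S(g))/(aM)$. It is at most $1/a$ because $\sum_g\nu(S(g))=\int\sum_g\mathbf 1_{S(g)}\,d\nu\le M$. ∎

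*Proof of Theorem 1.* Fix $0<\varepsilon<l$. Define the shadows
$$S_n(g)=\{\eta\in\partial X:(g|\eta)\ge(l-\varepsilon)n\}\quad\text{if }|g|\le(l+\varepsilon)n,$$
and put $S_n(g)=\emptyset$ otherwise.

Almost surely, $|w_n|$ and $(w_n|\xi)$ are both $l\,n+o(n)$. So, almost surely, for all large $n$,
$$B\big(\xi,e^{-l\,n}\big)\ \subset\ S_n(w_n)\ \subset\ B\big(\xi,e^{\delta-(l-\varepsilon)n}\big).\tag{5}$$
The first inclusion is (1) with middle point $\xi$, and the second is (1) with middle point $w_n$. In particular, $\xi\in S_n(w_n)$ for all large $n$.

*Upper bound.* Apply Lemma 4(a) to $w_n$ and $S_n$ with $a=n^2$. By Borel–Cantelli, almost surely, for all large $n$,
$$\nu\big(B(\xi,e^{\delta-(l-\varepsilon)n})\big)\ \ge\ \nu(S_n(w_n))\ \ge\ n^{-2}\mu_n(w_n)\ =\ e^{-hn+o(n)}.$$
Hence, almost surely,
$$\limsup_{r\to0}\frac{\log\nu(B(\xi,r))}{\log r}\le\frac h{l-\varepsilon}.\tag{6}$$

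*Lower bound.* If $S_n(g)$ and $S_n(g')$ share a point, then $(g|g')\ge(l-\varepsilon)n-\delta$ by (1). Therefore
$$|g^{-1}g'|=|g|+|g'|-2(g|g')\le4\varepsilon n+2\delta .$$
By (2), the family $(S_n(g))_g$ has multiplicity at most $M_n=Ce^{C(4\varepsilon n+2\delta)}$. Apply Lemma 4(b) with $a=n^2$. By Borel–Cantelli, almost surely, for all large $n$,
$$\nu\big(B(\xi,e^{-l\,n})\big)\ \le\ \nu(S_n(w_n))\ \le\ n^2M_n\,\mu_n(w_n)\ =\ e^{-(h-4C\varepsilon)n+o(n)}.$$
Hence, almost surely,
$$\liminf_{r\to0}\frac{\log\nu(B(\xi,r))}{\log r}\ge\frac{h-4C\varepsilon}{l}.$$

Let $\varepsilon\to0$ along a sequence. Since $\xi$ has law $\nu$, this proves (3). ∎

**Remark.** The proof used the random walk only through (4). So, under (2), formula (3) holds for *every* random sequence in $\Gamma$ that satisfies (4) with constants $l>0$ and $h<\infty$. Neither stationarity nor the Markov property is required. For nearest-neighbour Markov chains on hyperbolic groups satisfying (4), Sakamoto [S, Theorem 3.2] obtains the lower bound $h/l-\varepsilon$ on a set of positive measure. He then reaches full measure, for example on percolation clusters, by ergodicity arguments adapted to each model. The proof above gives full measure directly.

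## 4. Acylindrical actions

This section is needed only for Theorem 2. The shadows $S_n(g)$ may now have infinite multiplicity. We restore a multiplicity bound by looking a further $n$ steps along the walk.

Let $X$ be geodesic, and let $R,N$ be acylindricity constants for $K=16\delta+1$. All geodesics have unit speed. We use the usual thinness of triangles: if $\alpha,\beta$ are geodesics from $z$ to $a$ and to $b$ respectively, then
$$d(\alpha(s),\beta(s))\le4\delta\qquad\text{for }0\le s\le(a|b)_z.\tag{7}$$
Indeed, $(\alpha(s)|a)_z=(b|\beta(s))_z=s$, so two applications of hyperbolicity give $(\alpha(s)|\beta(s))_z\ge s-2\delta$.

**Lemma 5.** *For all $y\in X$, $\eta\in\partial X$ and $t\ge0$, the set*
$$E=\{g\in\Gamma:\ |g|\le t,\ \ (gy|\eta)\ge t+R+\delta\}$$
*has at most $N(2t+1)$ elements.*

*Proof.* We may assume that $E$ contains some $g_0$. Fix geodesics $\gamma$ from $o$ to $g_0y$ and $\sigma$ from $o$ to $y$. For $g\in E$, put $b_g=|y|-|gy|$. By the triangle inequality, $b_g\in[-t,t]$.

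Let $g\in E$ and $u\in\{t,t+R\}$. By (1), $(gy|g_0y)\ge u$. By (7), $\gamma(u)$ is within $4\delta$ of the point $q$ at distance $u$ from $o$ on a geodesic $[o,gy]$. The distance from $q$ to $gy$ is
$$s=|gy|-u\le|gy|-|g|\le(o|go)_{gy}.$$
By (7) at the vertex $gy$, the point $q$ is within $4\delta$ of $g\sigma(|y|-s)=g\sigma(u+b_g)$. Thus
$$d\big(g^{-1}\gamma(u),\ \sigma(u+b_g)\big)\le8\delta .$$

Consequently, if $g,g'\in E$ and $|b_g-b_{g'}|\le1$, then $g'g^{-1}$ moves both $\gamma(t)$ and $\gamma(t+R)$ by at most $16\delta+1$. By acylindricity, each interval of length $1$ contains $b_g$ for at most $N$ elements $g\in E$. At most $2t+1$ such intervals are needed to cover $[-t,t]$. ∎

*Proof of Theorem 2.* The proof of (6) did not use (2), so only the lower bound remains. Fix $0<\varepsilon<l$, and put $t_n=(l+\varepsilon)n$ and $v_n=x_{n+1}\cdots x_{2n}$. Define
$$T_n(g)=\{\eta\in\partial X:(gv_n|\eta)\ge t_n+R+\delta\}\quad\text{if }|g|\le t_n,$$
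and put $T_n(g)=\emptyset$ otherwise.

Condition on the value of $v_n$. The family $(T_n(g))_g$ is then deterministic, and it has multiplicity at most $N(2t_n+1)$ by Lemma 5 with $y=v_no$. By independence, $w_n$ still has law $\mu_n$. Apply Lemma 4(b) to the fixed measure $\nu$ with $a=n^2$, and average over $v_n$. By Borel–Cantelli, almost surely, for all large $n$,
$$\nu(T_n(w_n))\le n^2N(2t_n+1)\,\mu_n(w_n)=e^{-hn+o(n)}.$$

Now $w_nv_n=w_{2n}$, and $(w_{2n}|\xi)/n\to2l>l+\varepsilon$. Also $|w_n|\le t_n$ for all large $n$. So (1) gives
$$B\big(\xi,e^{-t_n-R-2\delta}\big)\subset T_n(w_n)$$
for all large $n$. Hence, almost surely,
$$\liminf_{r\to0}\frac{\log\nu(B(\xi,r))}{\log r}\ge\frac h{l+\varepsilon}.$$
Let $\varepsilon\to0$ along a sequence, here and in (6). ∎
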